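\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{maintheorem}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lring}{\mathcal{L}_{\mathrm{ring}}}
\newcommand{\Lval}{\mathcal{L}_{\mathrm{val}}}
\newcommand{\hahn}[2]{#1(\!(#2)\!)}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\chara}{char}
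\DeclareMathOperator{\supp}{supp}

\title{Definable henselian valuations and perfect residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a henselian valuation with perfect residue field has a non-trivial coarsening that is $\Lring$-definable. This extends the characterization of Ketelsen, Ramello and Szewczyk to imperfect fields, and to mixed characteristic without semi-perfectness. The key step is that every separable defect extension, dependent or independent, gives a definable henselian valuation. We also show that the characterization fails for imperfect residue fields. There, the residue field, the value group and the defect do not decide whether a definable coarsening exists.
\end{abstract}

\maketitle

\section{Introduction}

A henselian valuation tends to leave a trace in the arithmetic of its field. The best known instance is Julia Robinson's formula defining $\Z_p$ inside $\Q_p$. Definitions of this kind have become a standard tool in decidability problems and in the model-theoretic classification of fields; see \cite{FJ} for a survey.

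This paper is about the existence of such definitions. A separably closed field has no definable non-trivial valuation. For the other henselian fields $K$, one looks for an answer in terms of the canonical henselian valuation $v_K$. Jahnke and Koenigsmann found one when $\chara Kv_K=0$ \cite[Corollary 6.1]{JK17}, and Ketelsen, Ramello and Szewczyk extended it as follows.

\begin{theorem}[{\cite[Main theorem]{KRS}}]\label{thm:KRS}
Suppose that the henselian field $K$ is perfect and not separably closed, and that $\O_{v_K}/p$ is semi-perfect in case $v_K$ has mixed characteristic $(0,p)$. A definable non-trivial henselian valuation on $K$ exists exactly when one or more of the following hold:
\begin{enumerate}
\item $Kv_K$ is separably closed,
\item $Kv_K$ is not t-henselian,
\item $v_LL$ is not divisible for some $L\succeq Kv_K$,
\item $v_KK$ is not divisible,
\item $(K,v_K)$ is not defectless,
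\item $(L,v_L)$ is not defectless for some $L\succeq Kv_K$.
\end{enumerate}
\end{theorem}

The assumptions on $K$ serve two purposes. The proof turns defect into a definable valuation only when the defect is independent, and it obtains non-definability from tame fields, which are perfect. The recent classification of definable perfectoid valuations by Alecci, Hadeg, Jahnke, Ketelsen and Negrini \cite{AHJKN} handles defect under the same assumptions. Kuhlmann \cite{Ku25} attaches a coarsening to every Galois defect extension of prime degree, dependent or not, but he defines it in languages that already contain the valuation.

\subsection{Our result}
We keep only the assumption that the residue field is perfect. We also treat an arbitrary henselian valuation in place of $v_K$, and we reduce the six conditions to three. A valuation counts as a coarsening of itself.

\begin{maintheorem}
Let $v$ be a non-trivial henselian valuation on a field $K$, with $Kv$ perfect. Then $v$ has a definable non-trivial coarsening if and only if at least one of the following holds:
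\begin{enumerate}
\item[(A)] $Kv\not\equiv\hahn{Kv}{\Q}$,
\item[(B)] $vK$ is not divisible,
\item[(C)] $(K,v)$ is not separably defectless.
\end{enumerate}
In particular, if $K$ is henselian and not separably closed and $Kv_K$ is perfect, then $K$ admits a definable non-trivial henselian valuation if and only if $v_K$ satisfies \textup{(A)}, \textup{(B)} or \textup{(C)}.
\end{maintheorem}

To compare this with Theorem \ref{thm:KRS}, let $(5^s)$ be the condition that $(K,v_K)$ is not \emph{separably} defectless. For perfect $K$ it is the same as (5). For imperfect $K$ the change is necessary (Example \ref{ex:insep}).

\begin{theorem}\label{thm:six}
Let $K$ be henselian and not separably closed. Each of the conditions $(1)$, $(2)$, $(3)$, $(4)$, $(5^s)$, $(6)$ implies that $K$ admits a definable non-trivial henselian valuation. If $Kv_K$ is perfect and $K$ admits such a valuation, then one of these conditions holds.
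\end{theorem}

Thus one direction needs no extra assumption at all. One would like to drop the assumption from the other direction too. This is impossible.

\begin{theorem}\label{thm:sharp}
Let $p$ be a prime.
\begin{enumerate}
\item[(i)] For every imperfect field $k$ of characteristic $p$ and every divisible ordered abelian group $\Gamma\neq0$, there is a henselian defectless field of characteristic $p$, with residue field $k$ and value group $\Gamma$, whose valuation has a definable non-trivial coarsening.
\item[(ii)] For some such $k$ and $\Gamma$ there is also a henselian defectless field of characteristic $p$, with residue field $k$ and value group $\Gamma$, whose valuation has no definable non-trivial coarsening.
\item[(iii)] There are henselian fields $K$, not separably closed, which admit a definable non-trivial henselian valuation although all of $(1)$--$(6)$ fail. They exist both with $\chara K=p$ and with $v_K$ of mixed characteristic $(0,p)$.
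\end{enumerate}
\end{theorem}

\begin{remark}
The assumptions of Theorem \ref{thm:KRS} force $Kv_K$ to be perfect, so Theorem \ref{thm:six} contains it. The classification of \cite{AHJKN} extends to all henselian valuations of rank one with perfect residue field (Corollary \ref{cor:rankone}). By parts (i) and (ii) above, no list of conditions on residue field, value group and defect extends the first assertion of the Main Theorem to imperfect residue fields. We do not settle whether imperfection of the \emph{canonical} residue field $Kv_K$ always produces a definable henselian valuation (Question \ref{q:open}).
\end{remark}

The sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:prelim} fixes terminology and states the results we quote.
\item Section \ref{sec:div} proves non-definability for separably tame fields with divisible value group, and shows how a definable cut gives a definable coarsening.
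\item Section \ref{sec:defect} applies this to defect extensions and to elementary extensions of the residue field.
\item Section \ref{sec:proof} deduces the Main Theorem and Theorem \ref{thm:six}.
\item Section \ref{sec:examples} constructs the examples of Theorem \ref{thm:sharp}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
For a valued field $(K,v)$ we write $\O_v$, $\m_v$, $Kv$ and $vK$ for the valuation ring, maximal ideal, residue field and value group. The language $\Lval$ is $\Lring$ with a predicate for the valuation ring. \emph{Definable} always means $\Lring$-definable with parameters. A field is \emph{henselian} if it has a non-trivial henselian valuation, and \emph{t-henselian} if it is elementarily equivalent to a henselian field. The Hahn field $\hahn{k}{\Gamma}$ carries the valuation $v_t$, and $k(t^\Gamma)$ is its subfield generated by $k$ and the monomials. We use basic valuation theory as in \cite{EP}.

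\begin{definition}
A non-trivial valuation is \emph{hidden} if none of its non-trivial coarsenings is definable.
\end{definition}

\subsection{Coarsenings and the canonical henselian valuation}
Coarsenings of a valuation $w$ correspond to convex subgroups of $wK$. If $w$ is definable, we call a subset of $wK$ definable when its preimage in $K^\times$ is. Definable coarsenings of $w$ then correspond to definable convex subgroups.

If $\bar u$ is a valuation on $Kv$, the composition $\bar u\circ v$ is a refinement of $v$. It is henselian if and only if $v$ and $\bar u$ are. Suppose that $(L,u)$ is a valued field with $L\equiv Kv$. By the Keisler--Shelah theorem there is an ultrafilter $\U$ with $(Kv)^\U\cong L^\U$, so we can form the composition $u^\U\circ v^\U$ on $K^\U$.

We need three properties of the canonical henselian valuation \cite[Section 4.4]{EP}. It is non-trivial if $K$ is henselian and not separably closed. If $Kv_K$ is not separably closed, every henselian valuation on $K$ coarsens $v_K$. If $v$ is henselian and $Kv$ is neither henselian nor separably closed, then $v=v_K$.

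A non-trivial valuation on a separably closed field has divisible value group and algebraically closed residue field. A henselian valuation on a real closed field has divisible value group and real closed residue field.

\subsection{Defect and inert fields}
If $(K,v)$ is henselian and $E/K$ is finite, then $[E:K]=d\cdot(vE:vK)\cdot[Ev:Kv]$. The \emph{defect} $d$ is multiplicative in towers and is a power of the characteristic exponent of $Kv$. The field is \emph{(separably) defectless} if $d=1$ for all finite (separable) $E/K$. It will be convenient to treat defect and divisibility together.

\begin{definition}
A valued field $(K,v)$ is \emph{$n$-inert} if $[Ev':Kv]=[E:K]$ for every extension $E/K$ of degree at most $n$ and every prolongation $v'$ of $v$ to $E$. It is \emph{(separably) inert} if this holds for all finite (separable) $E/K$. A field is \emph{t-inert} if it is elementarily equivalent to a field with a non-trivial inert valuation.
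\end{definition}

We do not require $Ev'/Kv$ to be separable. By the fundamental inequality, if the equality holds for one prolongation, then there is no other prolongation.

\begin{lemma}\label{lem:inert}
Let $(K,v)$ be a valued field, let $\bar u$ be a valuation on $Kv$, and put $u=\bar u\circ v$.
\begin{enumerate}
\item[(a)] $v$ is (separably) inert if and only if it is henselian and (separably) defectless with divisible value group.
\item[(b)] Being $n$-inert, inert or separably inert is $\Lval$-axiomatizable.
\item[(c)] If $u$ is $n$-inert, so is $v$. If $v$ and $\bar u$ are $n$-inert, so is $u$.
\item[(d)] Let $v$ be non-trivial. Then $u$ is separably inert if and only if $v$ is separably inert and $\bar u$ is inert.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A separably inert valuation has a unique prolongation to the separable closure, with the same value group, and that group is divisible. The rest follows from the formula defining the defect.

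(b) Extensions of a given degree are parametrized by structure constants, and their separability is a first-order condition. We claim that $[Ev':Kv]=[E:K]$ if and only if $E$ has a $K$-basis whose $\O_v$-span is a subring $R$ with $R/\m_vR$ a field. Given the equality, lift a basis of $Ev'/Kv$; then $R=\O_{v'}$. Conversely, $R$ is integral over $\O_v$, so $R\subseteq\O_{v'}$ and the field $R/\m_vR$ embeds in $Ev'$.

(c) Let $u'$ prolong $u$ to a finite extension $E$, and let $v'$ be the coarsening of $u'$ that prolongs $v$. Both assertions follow from
\begin{equation}\label{eq:tower}
[Eu':Ku]\leq[Ev':Kv]\leq[E:K].
\end{equation}

(d) Again by \eqref{eq:tower}, it suffices to show that every finite extension $\ell/Kv$ is the residue extension of a \emph{separable} extension of $K$ of the same degree. By induction we may take $\ell/Kv$ simple. Lift the minimal polynomial of a generator to a monic polynomial over $\O_v$. If the derivative of the lift vanishes, add $\pi X$ with $0\neq\pi\in\m_v$. The result is irreducible and separable, and a root of it generates the required extension.
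\end{proof}

In particular, maximal valued fields with divisible value group, such as $\hahn{k}{\Q}$, are inert.

\subsection{Tame fields}
If $(K,v)$ is (separably) inert and $Kv$ is perfect, then all finite (separable) extensions are unramified. So $(K,v)$ is (separably) tame in the sense of \cite{Ku16}. Conversely, a tame field with divisible value group is inert.

\begin{fact}[{\cite[Lemma 3.7 and Theorem 1.4]{Ku16}}]\label{fact:tame}
Let $(F,u)$ be tame, and let $F_0$ be a relatively algebraically closed subfield with $Fu/F_0u$ algebraic. Then $(F_0,u)$ is tame, $F_0u=Fu$, and $uF/uF_0$ is torsion-free. If moreover $uF_0\preceq uF$, then $(F_0,u)\preceq(F,u)$.
\end{fact}

The next result is due to Kuhlmann for perfect fields, to Kuhlmann and Pal \cite{KP} for finite imperfection degree, and to Anscombe in general.

\begin{fact}[{\cite[Theorem 1.5]{An}}]\label{fact:AKE}
Two separably tame valued fields of equal characteristic are elementarily equivalent if their residue fields are elementarily equivalent, their value groups are elementarily equivalent, and their imperfection degrees are equal or both infinite.
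\end{fact}

\subsection{Definability of $q$-henselian valuations}

\begin{fact}[{\cite[Main Theorem]{JK15b}; see \cite[Section 2.2]{JK17}}]\label{fact:JK}
Let $q$ be a prime. Consider the fields $F$ that have a Galois extension of degree $q$, contain $\sqrt{-1}$, and contain a primitive $q$-th root of unity unless $\chara F=q$. A single parameter-free formula defines the canonical $q$-henselian valuation $v_F^q$ in all of them. This valuation is comparable with every henselian valuation on $F$, it coarsens those with separably closed residue field, and it is non-trivial if $F$ is henselian.
\end{fact}

The following consequence is well known; compare \cite[Theorem 3.10]{JK15a} and \cite[Fact 4.19]{KRS}.

\begin{lemma}\label{lem:refinement}
Let $v$ be a hidden henselian valuation on a field $K$ that is neither separably closed nor real closed. Then $v$ has a definable refinement, and $Kv$ is not separably closed.
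\end{lemma}

\begin{proof}
By the Artin--Schreier theorem, $K(\sqrt{-1})$ has a non-trivial finite Galois extension. Take the fixed field of a subgroup of prime order $q$, and adjoin the $q$-th roots of unity. This gives a finite extension $F/K$ as in Fact \ref{fact:JK}. Since $F$ is interpretable in $K$, the restriction $w$ of $v_F^q$ to $K$ is definable. It is non-trivial and comparable with $v$, and it coarsens $v$ if $Kv$ is separably closed. As $v$ is hidden, $w$ does not coarsen $v$.
\end{proof}

\section{Divisibility}\label{sec:div}

\subsection{Divisibility and hidden valuations}
Non-definability will come from comparison with a valued field of rank one.

\begin{lemma}\label{lem:models}
Let $k$ be a perfect field of characteristic $p>0$, and let $0\leq e\leq\aleph_0$. There is a separably inert valued field of characteristic $p$ and imperfection degree $e$, with residue field $k$ and value group $\Q$.
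\end{lemma}

\begin{proof}
The field $\hahn{k}{t}$ has infinite transcendence degree over $k(t)$ \cite{MS}. So we can adjoin to the perfect field $k(t^\Q)$ a set of $e$ algebraically independent elements of $\hahn{k}{\Q}$. Let $E\subseteq E'$ be the relative separable and the relative algebraic closure of the resulting field in $\hahn{k}{\Q}$. Then $E$ has imperfection degree $e$, the extension $E'/E$ is purely inseparable, and $E'$ is inert by Fact \ref{fact:tame}.

Let $N/E$ be finite and separable, and prolong the valuation to $NE'$. The residue field of $NE'$ has degree $[NE':E']=[N:E]$ over $k$. It is purely inseparable over the residue field of $N$, which is perfect. So the two residue fields coincide, and $E$ is separably inert.
\end{proof}

\begin{lemma}\label{lem:rankone}
Let $u$ be a non-trivial separably inert valuation on $F$ with perfect residue field. Then no proper non-trivial coarsening of $u$ is definable.
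\end{lemma}

\begin{proof}
For each formula, it is an $\Lval$-sentence that no instance of the formula defines a ring strictly between $\O_u$ and $F$. These sentences hold whenever the value group is $\Q$. So it suffices to find an elementarily equivalent valued field with value group $\Q$.

In equal characteristic, use Fact \ref{fact:AKE} with $\hahn{Fu}{\Q}$ or with a field from Lemma \ref{lem:models}. In mixed characteristic $(0,p)$, the field $F$ is perfect, so $(F,u)$ is tame. Let $T\subseteq\O_u$ lift a transcendence basis of $Fu/\mathbb F_p$. On $\Q(T)$ the valuation is the Gauss extension of the $p$-adic one, with value group $\Z u(p)$. By Fact \ref{fact:tame}, the relative algebraic closure of $\Q(T)$ in $F$ has value group $\Q u(p)$ and is an elementary substructure.
\end{proof}

The next lemma shows that the perfect t-inert fields are the fields of divisible-tame type of Anscombe and Jahnke. The argument is essentially that of \cite[Lemma 5.1]{AJ}.

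\begin{lemma}\label{lem:tinert}
A perfect field $k$ is t-inert if and only if $k\equiv\hahn{k}{\Q}$.
\end{lemma}

\begin{proof}
One direction holds because $\hahn{k}{\Q}$ is inert. For the other, let $u$ be a non-trivial inert valuation on some $L\equiv k$. We may assume that $(L,u)$ is $\aleph_1$-saturated. If $u$ has mixed characteristic $(0,p)$, replace it by the coarsening with ring $\O_u[1/p]$, which is non-trivial by saturation and inert by Lemma \ref{lem:inert}(c). Now $u$ has equal characteristic, so $Lu$ is perfect. The valued fields $(L,u)$ and $(\hahn{L}{\Q},u\circ v_t)$ are perfect and inert with the same residue field. Applying Fact \ref{fact:AKE} twice gives $k\equiv L\equiv\hahn{L}{\Q}\equiv\hahn{k}{\Q}$.
\end{proof}

\begin{proposition}\label{prop:hidden}
Let $v$ be a non-trivial separably inert valuation on $K$. If $Kv$ is perfect and $Kv\equiv\hahn{Kv}{\Q}$, then $v$ is hidden.
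\end{proposition}

\begin{proof}
Choose $\U$ with $(Kv)^\U\cong\hahn{Kv}{\Q}^\U$, and put $u=v_t^\U\circ v^\U$. This is a proper refinement of $v^\U$ with perfect residue field, and it is separably inert by Lemma \ref{lem:inert}. A formula defining a non-trivial coarsening of $v$ in $K$ would define a proper non-trivial coarsening of $u$ in $K^\U$. This contradicts Lemma \ref{lem:rankone}.
\end{proof}

\subsection{Cuts as a source of definability}
Following Jahnke and Koenigsmann \cite{JK17}, we look for definable convex subgroups in the value group of a definable refinement. All of ours are invariance groups of cuts, the device used in \cite{Ku25} for the language of valued fields. The point is that a cut coming from $vK$ can be described using the refinement alone.

\begin{lemma}\label{lem:cut}
Let $w$ be a definable valuation on $K$, and let $v$ be a non-trivial coarsening, with convex subgroup $\Delta\subseteq wK$. Let $X\subseteq wK$ be definable, non-empty and bounded above. Suppose that for all $\alpha\in X$ and $\delta\in\Delta$ there is $\alpha'\in X$ with $\alpha'\geq\alpha+\delta$. Then $v$ is not hidden.
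\end{lemma}

\begin{proof}
Let $C$ be the initial segment of $wK$ generated by $X$, and put $H=\{\delta\in wK\mid C+\delta=C\}$. This is a definable subgroup. It is convex, since $0\leq\varepsilon\leq\delta$ implies $C\subseteq C+\varepsilon\subseteq C+\delta$. It contains $\Delta$ by assumption. It is proper, since $\beta-\alpha\notin H$ whenever $\alpha\in C$ and $\beta\notin C$. So $H$ gives a definable non-trivial coarsening of $v$.
\end{proof}

\begin{corollary}\label{cor:max}
Let $v$ be a hidden valuation on $K$, not necessarily henselian, with a definable refinement.
\begin{enumerate}
\item[(a)] The group $vK$ is divisible.
\item[(b)] If $S\subseteq K^\times$ is definable and non-empty and $v(S)$ is bounded above, then $v(S)$ has a maximum.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $w$ be the refinement, and let $\Delta$ be as in Lemma \ref{lem:cut}.

(a) Suppose that the image of $\gamma\in wK$ in $vK$ is not divisible by $n$. Let $X$ be the set of negative elements of $\gamma+n\,wK$. This coset does not meet $\Delta$, so $X<\Delta$. Hence $\alpha+n|\delta|\in X$ for all $\alpha\in X$ and $\delta\in\Delta$, and Lemma \ref{lem:cut} gives a contradiction.

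(b) If $v(s')>v(s)$, then $w(s')>w(s)+\Delta$. So if $v(S)$ had no maximum, Lemma \ref{lem:cut} would apply to $X=w(S)$.
\end{proof}

For henselian $v$, part (a) is due to Jahnke and Koenigsmann \cite[Proposition 4.2]{JK17}. Part (b) is a form of extremality. The next section adapts to it the principle that extremal fields are henselian and defectless; see \cite{AKP, Ku10}.

\section{Defect}\label{sec:defect}

\subsection{Defining valuations from separable defect}
The following theorem removes the assumptions of perfectness and semi-perfectness from \cite[Corollary 4.14]{KRS}. It makes no assumption on the residue field.

\begin{theorem}\label{thm:defect}
If $(K,v)$ is henselian and not separably defectless, then $v$ has a definable non-trivial coarsening.
\end{theorem}

\begin{proof}
Here $v$ is non-trivial and $p=\chara Kv>0$. We write $v$ also for its prolongations. Choose a finite Galois extension $N/K$ with defect, and let $N_0$ be the fixed field of a Sylow $p$-subgroup. The degree of $N_0/K$ is prime to $p$, so $N/N_0$ has defect. Since $N/N_0$ is a tower of Galois extensions of degree $p$, one of them, say $F(\theta)/F$, has defect and is therefore immediate.

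Let $f$ be the minimal polynomial of $\theta$ over $F$, and let $\sigma$ generate the Galois group. For $c\in F$, henselianity gives $v(\theta-c)=v(\sigma\theta-c)$. Hence
\[
v(f(c))=p\,v(\theta-c)\leq p\,v(\theta-\sigma\theta).
\]
As the extension is immediate, there is $c'\in F$ with $v(\theta-c-c')>v(\theta-c)$. Thus the definable set $S=f(F)\subseteq F^\times$ has $v(S)$ bounded above and without a maximum.

The field $F$ is not separably closed. It is not real closed either, because its residue characteristic is positive. By Lemma \ref{lem:refinement} and Corollary \ref{cor:max}(b), the valuation $v$ on $F$ has a definable non-trivial coarsening. Its restriction to $K$ is non-trivial, and it is definable because $F$ is interpretable in $K$.
\end{proof}

\begin{corollary}\label{cor:sepinert}
A hidden henselian valuation is separably inert.
\end{corollary}

\begin{proof}
It is separably defectless by Theorem \ref{thm:defect}. Its value group is divisible: this is automatic for separably closed and real closed fields, and otherwise it follows from Lemma \ref{lem:refinement} and Corollary \ref{cor:max}(a).
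\end{proof}

\subsection{Recovering Hensel's lemma}
We will meet hidden valuations that are not known in advance to be henselian.

\begin{lemma}\label{lem:newton}
Let $u$ be a hidden valuation on $K$ that has a definable refinement $w$ and a non-trivial henselian coarsening $v$. Then $u$ is henselian.
\end{lemma}

\begin{proof}
After translating and scaling, it suffices to find a root in $\m_u$ of each polynomial
\[
f(X)=e+X+X^2g(X),\qquad e\in\m_u,\quad g\in\O_u[X].
\]
Suppose that there is none. Consider the definable set $B=e\O_w\subseteq\m_u$, and let $c\in B$. Since $\m_u\subseteq\m_w$, we have $f(c)\in B$ and $f'(c)\in1+\m_u\subseteq\O_w^\times$. So $c'=c-f(c)/f'(c)$ lies in $B$. By Taylor expansion,
\[
u(f(c'))\geq2u(f(c))>u(f(c)).
\]
Therefore $S=f(B)$ is a definable subset of $K^\times$ such that $u(S)$ has no maximum.

If $f(c)\in\m_v$ for some $c\in B$, then Hensel's lemma for $v$ gives a root of $f$ in $c+\m_v\subseteq\m_u$. Hence $S\subseteq\O_v^\times$. As $v$ is non-trivial, $u(S)$ is bounded above. This contradicts Corollary \ref{cor:max}(b).
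\end{proof}

\subsection{Elementary extensions of the residue field}
We remove new parameters by taking the union of a definable family, as in \cite{AJ} and \cite[Proposition 4.20]{KRS}. For $K^*\succeq K$, a star denotes the object defined in $K^*$ by the same formula.

\begin{lemma}\label{lem:bound}
Let $v$ be hidden, let $w$ be a definable refinement of $v$, and let $\Delta\subseteq wK$ correspond to $v$. Let $K^*\succeq K$. Every proper convex subgroup of $w^*K^*$ that is definable in $K^*$ is contained in $H^*$ for some definable convex subgroup $H\subsetneq\Delta$ of $wK$.
\end{lemma}

\begin{proof}
As $v$ is hidden, every definable proper convex subgroup of $wK$ is strictly contained in $\Delta$. Let the given subgroup be defined by an instance of a formula $\varphi$. Let $H$ be the union of all proper convex subgroups of $wK$ defined by instances of $\varphi$ over $K$. Then $H$ is a definable convex subgroup contained in $\Delta$, so $H\subsetneq\Delta$. By elementarity, $H^*$ is the union of the corresponding family in $K^*$.
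\end{proof}

For tame fields with divisible value group, a parameter-free version of the next proposition is proved in \cite[Section 3]{AHJKN} using Beth's theorem.

\begin{proposition}\label{prop:residue}
If $v$ is a hidden henselian valuation on $K$, then $Kv$ is t-inert.
\end{proposition}

\begin{proof}
If $K$ is separably closed or real closed, then $Kv$ is algebraically closed or real closed, so $Kv\equiv\hahn{Kv}{\Q}$. Otherwise, let $w$ be a definable refinement of $v$, and let $\Delta\subseteq wK$ correspond to $v$. Note that $\Delta\neq0$, since $v$ is not definable.

Take a $|K|^+$-saturated extension $(K^*,v^*)\succeq(K,v)$. Let $u$ be the coarsening of $w^*$ given by the convex hull of $\Delta$ in $w^*K^*$. By saturation, $u$ is a proper refinement of $v^*$. If $H\subsetneq\Delta$ is a definable convex subgroup, then $H^*$ omits an element of $\Delta$. So Lemma \ref{lem:bound} shows that $u$ is hidden. It is henselian by Lemma \ref{lem:newton}, and hence separably inert by Corollary \ref{cor:sepinert}. By Lemma \ref{lem:inert}(d), the non-trivial valuation induced by $u$ on $K^*v^*\succeq Kv$ is inert.
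\end{proof}

For the canonical valuation we can say more.

\begin{proposition}\label{prop:canonical}
Suppose that $v_K$ is hidden. Then every henselian valuation on every field $L\equiv Kv_K$ is inert.
\end{proposition}

\begin{proof}
Put $v=v_K$. As $v$ is non-trivial, $K$ is not separably closed. If $K$ is real closed, then so is $L$, and the claim holds. Otherwise, by Lemma \ref{lem:refinement}, $v$ has a definable refinement $w$ and is the finest henselian valuation on $K$.

Let $u_0$ be a henselian valuation on $L$. Choose $\U$ with $(Kv)^\U\cong L^\U$, and consider the henselian valuation $u=u_0^\U\circ v^\U$ on $K^*=K^\U$. It suffices to show that $u$ is hidden. Indeed, $u_0$ is then inert by Corollary \ref{cor:sepinert} and Lemma \ref{lem:inert}(b),(d).

Suppose that $u'$ is a definable non-trivial coarsening of $u$. The set of products
\[
\O=\{xy\mid x\in\O_{u'},\ y\in\O_{w^*}\}
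\]
is the smallest valuation ring containing $\O_{u'}$ and $\O_{w^*}$. It is definable and henselian. Since $u'$ is comparable with $v^\U$, which coarsens $w^*$, the ring $\O$ is contained in $\O_{u'}$ or in $\O_{v^\U}$. So it is non-trivial. Let $H$ be the subgroup that Lemma \ref{lem:bound} provides for $\O$. The coarsening of $w^*$ given by $H^*$ contains $\O$ and is therefore henselian. By elementarity, the coarsening of $w$ given by $H$ is henselian. It is strictly finer than $v$, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of the Main Theorem]
If (A), (B) and (C) fail, then $v$ is hidden by Proposition \ref{prop:hidden}. Conversely, let $v$ be hidden. Then (B) and (C) fail by Corollary \ref{cor:sepinert}, and (A) fails by Proposition \ref{prop:residue} and Lemma \ref{lem:tinert}.

For the last assertion, we check the following for every henselian field $K$ that is not separably closed:
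\begin{equation}\label{eq:canonical}
K\text{ has a definable non-trivial henselian valuation}\iff v_K\text{ is not hidden}.
\end{equation}
If $Kv_K$ is not separably closed, the henselian valuations on $K$ are exactly the coarsenings of $v_K$. If $Kv_K$ is separably closed, then $K$ is not real closed, and both sides hold by Lemma \ref{lem:refinement}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
Suppose that $K$ has no definable non-trivial henselian valuation, so that $v_K$ is hidden. We have just seen that (1) fails. Condition (2) fails by Proposition \ref{prop:residue}. Conditions (4) and $(5^s)$ fail by Corollary \ref{cor:sepinert}, and conditions (3) and (6) fail by Proposition \ref{prop:canonical}.

Now suppose that $Kv_K$ is perfect and that all six conditions fail. Since (2) fails, some ultrapower $L$ of $Kv_K$ is henselian. Since (1) fails, $v_L$ is non-trivial. Since (3) and (6) fail, $v_L$ is inert. So (A) fails by Lemma \ref{lem:tinert}. Conditions (B) and (C) are (4) and $(5^s)$, and the Main Theorem applies.
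\end{proof}

For perfectoid fields, the following is the main theorem of \cite{AHJKN}.

\begin{corollary}\label{cor:rankone}
Let $v$ be a henselian valuation of rank one on $K$, with $Kv$ perfect. Then $v$ is definable if and only if it is definable without parameters, if and only if \textup{(A)}, \textup{(B)} or \textup{(C)} holds.
\end{corollary}

\begin{proof}
Only the removal of parameters needs proof. Let $\O_v=\varphi(K,c)$. By the Main Theorem, $K$ is neither separably closed nor real closed. Fix $n$ and $q$ such that some extension $F/K$ of degree $n$ is as in Fact \ref{fact:JK}. As $F$ runs over all such extensions, the rings $\O_{v_F^q}\cap K$ form a family that is definable without parameters. They are non-trivial and comparable with $\O_v$. Since $v$ has rank one, they are contained in $\O_v$.

Consider the valuation rings $\varphi(K,c')\neq K$ that contain a member of this family. Each is comparable with $\O_v$, hence contained in $\O_v$, and $\O_v$ is one of them. So $\O_v$ is their union, which is definable without parameters.
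\end{proof}

\section{Examples and questions}\label{sec:examples}

We first explain why (5) must be replaced by $(5^s)$.

\begin{example}\label{ex:insep}
By \cite[Proposition 4.13]{AJ}, there is a perfect t-inert field $k$ of characteristic $p>0$ that is neither henselian nor separably closed. Let $(K,v)$ be given by Lemma \ref{lem:models} with $e\geq1$. Then $v=v_K$, and by the Main Theorem $K$ has no definable non-trivial henselian valuation. But (5) holds, because adjoining a $p$-th root of an element of $K\setminus K^p$ gives a proper immediate extension.
\end{example}

The rest of this section proves Theorem \ref{thm:sharp}. From now on $k$ has characteristic $p>0$, and $k^{\perf}$ is its perfect hull. Our defectless fields come from the following criterion.

\begin{fact}[{\cite[Theorem 1.2]{Ku10}}]\label{fact:defectless}
A valued field of positive characteristic is henselian and defectless if it has no proper immediate separable-algebraic extension and all its finite purely inseparable extensions are defectless.
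\end{fact}

\begin{lemma}\label{lem:maximal}
Let $\Gamma$ be divisible, and let $K_1$ be an immediate extension of $k(t^\Gamma)$ such that $K_1k^{\perf}$ is perfect. Then every maximal immediate algebraic extension $K$ of $K_1$ is inert, and $K/K_1$ is separable.
\end{lemma}

\begin{proof}
Let $\ell/k$ be finite and purely inseparable. The residue field of $K\ell$ contains $\ell$, so the degree and the residue degree of $K\ell/K$ both equal $[\ell:k]$. Hence $K\ell/K$ and its subextensions are defectless. The field $Kk^{\perf}$ is perfect, being algebraic over $K_1k^{\perf}$. So every finite purely inseparable extension of $K$ lies in some $K\ell$, and $K$ is inert by Fact \ref{fact:defectless}. The same degree count shows that $K$ is linearly disjoint over $K_1$ from the perfect hull $K_1k^{\perf}$ of $K_1$.
\end{proof}

\subsection{An additive polynomial without best approximations}
Kuhlmann \cite{Ku01} constructed a henselian defectless extension of $\hahn{\mathbb F_p}{t}$ in which the image of an additive polynomial lacks best approximations. We adapt his idea, with an element $a\in k\setminus k^p$ in place of the uniformizer.

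Let $k$ be imperfect, and let $\Gamma\neq0$ be divisible. Identify $\Q$ with an ordered subgroup of $\Gamma$. We work in the algebraically closed field $\Omega=\hahn{k^{\mathrm{alg}}}{\Gamma}$, with $v=v_t$ and $F=k(t^\Gamma)$. Choose primes $p<\ell_0<m_0<\ell_1<m_1<\cdots$, and put
\[
x=\sum_{i\geq0}t^{-1-1/\ell_i}.
\]

\begin{lemma}\label{lem:support}
Let $\xi\in\Omega$, and let $P$ be the set of primes that divide the denominator of some element of $\supp(\xi)\cap\Q$. If $\xi$ is algebraic over $F$, then $P$ is finite. If $\xi$ is algebraic over $F(x)$, then $P$ contains only finitely many of the $m_n$.
\end{lemma}

\begin{proof}
Let $\Gamma_1=0$ in the first case, and let $\Gamma_1\subseteq\Q$ be generated by $\supp(x)$ in the second. There is a finitely generated subgroup $A\subseteq\Gamma$ such that $\xi$ is algebraic over $\hahn{k^{\mathrm{alg}}}{\Gamma_0}$, where $\Gamma_0=A+\Gamma_1$.

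The characters $\chi\colon\Gamma/\Gamma_0\to(k^{\mathrm{alg}})^\times$ act on $\Omega$ by the automorphisms $\sum c_\gamma t^\gamma\mapsto\sum\chi(\gamma)c_\gamma t^\gamma$, which fix this subfield. So the orbit of $\xi$ is finite, say of size $N$. Then $\chi^N$ fixes $\xi$ for every $\chi$, which means that $\chi(N\gamma)=1$ for all $\gamma\in\supp(\xi)$. An element of $\Gamma/\Gamma_0$ killed by all characters has $p$-power order. Thus for each $\gamma\in\supp(\xi)\cap\Q$ there is $r$ with
\[
p^rN\gamma\in\Gamma_0\cap\Q=(A\cap\Q)+\Gamma_1.
\]
Since $A\cap\Q$ is cyclic, both assertions follow.
\end{proof}

\begin{proposition}\label{prop:additive}
There is an inert valued field $(K,v)$ containing $F(x)$, with residue field $k$ and value group $\Gamma$, such that the set
\[
S=\{x-(y^p-y+az^p)\mid y,z\in K\}
\]
satisfies $v(S)<0$ and $v(S)$ has no maximum.
\end{proposition}

\begin{proof}
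Define elements of $\Omega$ by
\[
z_n=t^{-1/(p^{n+1}m_n)},\qquad b_0=x,\qquad b_{n+1}=(b_n-az_n^p)^{1/p}.
\]
By induction, $b_n^{p^n}=x-\sum_{j<n}a^{p^j}t^{-1/m_j}$. So $b_n$ is the series $x^{1/p^n}$, whose exponents are less than $-1/p^n$, followed by finitely many terms with larger exponents. In particular, $v(b_n)=v(x)/p^n$.

\smallskip
\noindent\textbf{Step 1:} \emph{$F(b_n)/F$ is immediate.}

Let $s_i\in F$ be the sum of the first $i$ terms of $b_n$, and let $\xi\in\Omega$ be algebraic over $F$. By Lemma \ref{lem:support}, some exponent $-(1+1/\ell_j)/p^n$ of $b_n$ is missing from $\supp(\xi)$. For $i>j$ this gives $v(b_n-\xi)<v(b_n-s_i)$, so $(s_i-\xi)/(b_n-\xi)$ has residue $1$. Factoring a non-zero $h\in F[X]$ over $\Omega$, we see that $h(b_n)\neq0$ and that $h(s_i)/h(b_n)$ has residue $1$ for large $i$. This proves Step 1.

\smallskip
The fields $F(b_n)$ form an increasing chain, and their union $K_1$ is immediate over $F$. Since $b_n^{1/p}=b_{n+1}+a^{1/p}z_n$, the field $K_1k^{\perf}$ is perfect. Let $K\subseteq\Omega$ be a maximal immediate algebraic extension of $K_1$. It is inert by Lemma \ref{lem:maximal}, and it is algebraic over $F(x)$.

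Put $g(Y,Z)=Y^p-Y+aZ^p$. Since $a$ is not a $p$-th power in $Kv=k$, all $y,z\in K$ satisfy
\begin{equation}\label{eq:g}
\mu=\min\{v(y),v(z)\}<0\quad\Longrightarrow\quad v(g(y,z))=p\mu.
\end{equation}
Let $Y_N=b_1+\dots+b_N$ and $Z_N=z_0+\dots+z_{N-1}$. Summing the relations $b_n=b_{n+1}^p+az_n^p$ gives $x-g(Y_N,Z_N)=b_N$. So $S$ contains all the $b_N$, and their values are negative and strictly increasing. It remains to prove the following.

\smallskip
\noindent\textbf{Step 2:} \emph{For all $y,z\in K$ there is $N$ with $v(x-g(y,z))<v(b_N)$.}

Suppose not. By additivity, $v(g(y-Y_N,z-Z_N))\geq v(b_N)$ for all $N$. Then \eqref{eq:g} gives
\[
v(z-Z_N)\geq v(x)/p^{N+1}\qquad\text{for all }N.
\]
Fix $n$. For large $N$, the exponent $v(z_n)$ lies in $\supp(Z_N)$ and is less than $v(x)/p^{N+1}$. Hence it lies in $\supp(z)$. As $n$ was arbitrary, this contradicts Lemma \ref{lem:support}.
\end{proof}

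\begin{proof}[Proof of Theorem \ref{thm:sharp}(i) and (ii)]
(i) The field $K$ of Proposition \ref{prop:additive} is not real closed. It is not separably closed, since its residue field is imperfect. So $v$ is not hidden, by Lemma \ref{lem:refinement} and Corollary \ref{cor:max}(b).

(ii) Let $k_0$ be imperfect, and let $(K,u)$ be an $\aleph_1$-saturated elementary extension of $(\hahn{k_0}{\Q},v_t)$. Let $v$ be the coarsening of $u$ given by the convex hull of $\Q$. It is non-trivial, and it is inert by Lemma \ref{lem:inert}. Its residue field is imperfect, because it carries a valuation with the imperfect residue field $Ku$. As in the first paragraph of the proof of Lemma \ref{lem:rankone}, no proper non-trivial coarsening of $u$ is definable. So $v$ is hidden. Take $k=Kv$ and $\Gamma=vK$.
\end{proof}

\begin{remark}\label{rem:mixed}
The example in (i) lifts to mixed characteristic. With $(K,v)$ as in Proposition \ref{prop:additive}, let $(M,u)$ be a maximal valued field of characteristic $0$ with residue field $K$ and value group $\Q$. Then $v'=v\circ u$ is inert with residue field $k$. Lift $a$ and $x$ to $\O_u$, and define $S'\subseteq M$ by the same expression as $S$.

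Pairs $y,z\in\O_u$ contribute exactly the values $v(S)$ to $v'(S')$. Any other pair gives an element of $u$-value $p\min\{u(y),u(z)\}<0$, because $a\notin K^p$. Its $v'$-value therefore lies below $vK$. So $v'(S')$ is bounded above and has no maximum. As before, $v'$ is not hidden.
\end{remark}

\subsection{The six conditions are not necessary}
For part (iii) we need a residue field that makes the valuations above canonical and violates (1), (2), (3) and (6). We use a tower of increasingly henselian fields. This method goes back to Prestel and Ziegler \cite{PZ}, and perfect versions of it appear in \cite{AJ} and \cite{KRS}.

\begin{lemma}\label{lem:block}
For every $k$ and every $n\geq1$, there is an immediate extension $F$ of $k(t^\Q)$ that is $n$-inert and whose valuation is not henselian.
\end{lemma}

\begin{proof}
Let $H$ be a maximal immediate algebraic extension of $F_0=k(t^\Q)$. By Lemma \ref{lem:maximal}, $H$ is inert and separable over $F_0$. Choose a prime $q>\max\{p,n!\}$. The element $1+t$ is not a $q$-th power in $F_0$, because its zeros in each $k(t^{1/m})$ have $p$-power order. Let $F$ be maximal among the fields between $F_0$ and $H$ in which $1+t$ is not a $q$-th power. Hensel's lemma fails in $F$ for the polynomial $X^q-(1+t)$, which is irreducible over $F$. Every proper finite extension of $F$ inside $H$ contains a root of this polynomial, so its degree is divisible by $q$.

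We claim that $H$ equals the henselization $F^h\subseteq H$. Let $\xi\in H$. The extension $F^h(\xi)/F^h$ is immediate and separable, so its degree is a power $p^r$. As the rank is one, $F$ is dense in $F^h$. Approximate the minimal polynomial of $\xi$ by a monic polynomial over $F$. By Krasner's lemma, a close enough approximation has a root $\xi'$ with $F^h(\xi')=F^h(\xi)$. Then $\xi'\in H$ and $[F(\xi'):F]=p^r$. This forces $r=0$, proving the claim.

Let $E/F$ have degree at most $n$. The Galois hull of its maximal separable subextension has degree less than $q$, so it meets $H$ in $F$. Since $H/F$ is separable, it follows that $[EH:H]=[E:F]$. The compositum $EH$ is the henselization of $E$, so it has the same residue field as $E$. As $H$ is inert, this residue field has degree $[E:F]$ over $k$.
\end{proof}

\begin{proposition}\label{prop:tower}
There is an imperfect t-inert field $k$ of characteristic $p$, neither henselian nor separably closed, such that every henselian valuation on every $L\equiv k$ is inert.
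\end{proposition}

\begin{proof}
Let $k_0=\mathbb F_p(a)$ with $a$ transcendental. By Lemma \ref{lem:block}, there are fields $k_0\subseteq k_1\subseteq\cdots$ and non-henselian $(n+1)$-inert valuations $\bar u_n$ on $k_{n+1}$ such that $\bar u_n$ is trivial on $k_n$ and has residue field $k_n$. Put $k=\bigcup_nk_n$.

Fix $n$. The valuations $\bar u_n\circ\dots\circ\bar u_{m-1}$ on the fields $k_m$, for $m>n$, prolong one another. Their union is a valuation $u_n$ on $k$ that is trivial on $k_n$ and has residue field $k_n$. We have $u_n=\bar u_n\circ u_{n+1}$, so $u_n$ is not henselian. Every finite extension of $k$ arises by base change from an extension of some $k_m$ of the same degree. So $u_n$ is $(n+1)$-inert, by Lemma \ref{lem:inert}(c). A non-principal ultraproduct of the $(k,u_n)$ shows that $k$ is t-inert.

The element $a$ is not a $p$-th power in $k$, since it is not one in the residue field $k_0$. Hence $k$ and all $k_n$ are imperfect. As $u_0$ is non-trivial with imperfect residue field, $k$ is not separably closed.

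\smallskip
\noindent\textbf{Claim:} \emph{If $v$ is a henselian valuation on an ultrapower $k^\U$, then $v$ coarsens $u=u_n^\U$ for every $n$.}

Since $u$ is not henselian, $v$ does not refine $u$. Suppose that they are incomparable. Dividing an element of $\O_v\setminus\O_u$ by an element of $\O_u\setminus\O_v$, we find $s$ with $v(s)>0>u(s)$. Replacing $a$ by $a^{-1}$ if necessary, assume $v(a)\geq0$. By Hensel's lemma for $v$, there is $y$ with $y^p-y=as^p$. Then $u(y)=u(s)$, so $(y/s)^p-a=y/s^p\in\m_u$. This makes $a$ a $p$-th power in $k_n^\U$, a contradiction. The claim follows.

\smallskip
For principal $\U$, the claim says that a henselian valuation ring of $k$ contains $\bigcup_n\O_{u_n}=k$. So $k$ is not henselian. Finally, let $v$ be a henselian valuation on $L\equiv k$, and choose $\U$ with $L^\U\cong k^\U$. By the claim and Lemma \ref{lem:inert}(b),(c), the valuation $v^\U$ is $(n+1)$-inert for every $n$. Hence $v$ is inert.
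\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
Let $k$ be as in Proposition \ref{prop:tower}. Part (i) and Remark \ref{rem:mixed} give inert valued fields with residue field $k$, in characteristic $p$ and in mixed characteristic, whose valuations are not hidden. These valuations are canonical, because $k$ is neither henselian nor separably closed. Conditions (4) and (5) fail because they are inert. Conditions (1), (2), (3) and (6) fail by the choice of $k$.
\end{proof}

\subsection{What remains open}
A criterion valid for all residue fields does exist, but it refers to all definable sets. If $K$ is neither separably closed nor real closed, then a non-trivial henselian valuation $v$ on $K$ is hidden exactly when (a) and (b) of Corollary \ref{cor:max} hold. Necessity was proved above. For sufficiency, note that if $vK$ is divisible and $u$ is a non-trivial coarsening of $v$, then $v(K\setminus\O_u)$ is bounded above and has no maximum.

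The hidden valuation in Theorem \ref{thm:sharp}(ii) is not canonical, which leaves the following question.

\begin{question}\label{q:open}
Let $K$ be henselian with $Kv_K$ imperfect. Must $K$ admit a definable non-trivial henselian valuation?
\end{question}

By Theorem \ref{thm:six}, a counterexample would have to be separably inert, with a residue field having all the properties listed in Proposition \ref{prop:tower}. We have no method for proving non-definability over such residue fields.

\end{document}
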